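\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{que}{Question}

\DeclareMathOperator{\BMOA}{BMOA}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Factorization of derivatives in Hardy spaces through bounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohn proved that the derivative of a function $f$ in the Hardy space $H^p$ of the unit disc is a product $Fg'$ with $F$ in $H^p$ and $g$ in $\operatorname{BMOA}$. Aleksandrov and Peller proved that $g$ may be taken bounded if sums of four products are allowed. We show that one product with $g$ bounded does not suffice for any $0<p<\infty$, and that the least number of terms is two. We also find the exact amount of logarithmic integrability that removes the obstruction: every $f$ in $H^p$ for which $|f|^p\log^\beta(e+|f|)$ is integrable on the circle satisfies $f'=Fg'$ for some $F$ in $H^p$ and $g$ in $H^\infty$ if and only if $\beta>p/2$. The counterexample is a lacunary construction, while the positive result relies on random signs, Brownian motion, and the minimax theorem.
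\end{abstract}

\maketitle

\section{Introduction}
According to a theorem of Cohn \cite{Cohn}, an analytic function $f$ on the unit disc belongs to the Hardy space $H^p$, $0<p<\infty$, exactly when
\begin{equation}\label{eq:fact}
f'=Fg'
\end{equation}
for some $F$ in $H^p$ and some $g$ in $\BMOA$. One half of this statement is the boundedness on $H^p$ of the Volterra operator
\[T_gF(z):=\int_0^z F(\xi)g'(\xi)\,d\xi,\]
which goes back to Pommerenke \cite{Pom} and to Aleman and Siskakis \cite{AS}. The other half says that the ranges of these operators exhaust $H^p$, up to constants. The factorization has since been extended to tent spaces and fractional derivatives by Cohn and Verbitsky \cite{CV}, to the Nevanlinna and Smirnov classes by Dyakonov \cite{Dya}, and to vector-valued functions by Rydhe \cite{Ryd}. In all of these results, the second factor is controlled by a Carleson measure condition.

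Shortly before Cohn's work, Aleksandrov and Peller \cite{AP} had obtained a factorization with \emph{bounded} symbols, in connection with the problem of similarity to a contraction. They showed that if $f$ is in $H^p$ with $1\le p<\infty$, then
\[f'=\sum_{j=1}^4F_jg_j',\qquad F_j\in H^p,\quad g_j\in H^\infty.\]
They also proved that the derivative of a function in $\BMOA$ is a sum of two such products in which all the functions are bounded. Combined with Cohn's theorem, this reduces the number of terms from four to two, for every $0<p<\infty$. We are left with the following problem, which to our knowledge has remained open.

\begin{que}\label{que:main}
Does every $f$ in $H^p$ satisfy \eqref{eq:fact} with $F$ in $H^p$ and $g$ in $H^\infty$?
\end{que}

We will call $f$ \emph{$p$-factorable} if it has such a representation. There is some evidence for a positive answer. If $f$ in $H^p$ has positive real part, then we may take $g=f^i$ and $F=-if^{1-i}$. Moreover, the zeros of $f'$ present no obstacle, since Kraus \cite{Kraus} has shown that functions in $H^2$ and in $H^\infty$ have the same critical sets.

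Nevertheless, we will see that the answer to Question~\ref{que:main} is negative for every $0<p<\infty$. The $p$-factorable functions form a meagre subset of $H^p$, although each function in $H^p$ is the sum of two of them. The failure can be measured precisely by the condition
\begin{equation}\label{eq:zyg}
\int_\T|f|^p\log^\beta(e+|f|)\,dm<\infty .
\end{equation}
Our main result, which is the combination of Theorems~\ref{thm:neg} and~\ref{thm:pos}, reads as follows: \emph{For $0<p<\infty$ and $\beta\ge0$, every function in $H^p$ satisfying \eqref{eq:zyg} is $p$-factorable if and only if $\beta>p/2$.}

The exponent can be explained informally in terms of a random walk. Suppose that $f$ has $n$ levels, carried by nested sets $E_1\supset\cdots\supset E_n$, and that each level contributes equally to its norm. At each level, \eqref{eq:fact} forces $g$ to take a step whose length is inversely proportional to $|F|$. We can arrange for these steps to be nearly orthogonal on $E_n$. Since $g$ is bounded, a typical step then has length $O(n^{-1/2})$, and so $F$ must exceed $f$ by a factor $\sqrt n$. Conversely, the triangle inequality would suggest a loss of a factor $n$. The main difficulty in the positive result is to achieve square root cancellation with a multiplier that is both analytic and free of zeros. This picture points to a refinement that we have not been able to decide.

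\begin{que}
Let $1/q=1/p+1/2$. Is every function in $H^p$ with boundary values in the Lorentz space $L^{p,q}$ $p$-factorable?
\end{que}

The paper has three further sections. Section~\ref{sec:prelim} collects standard estimates and contains a short proof of Cohn's factorization in the form that we need. In Section~\ref{sec:neg}, we construct the counterexample and draw its consequences for the results of Aleksandrov and Peller. Section~\ref{sec:pos}, which is independent of Section~\ref{sec:neg}, treats the range $\beta>p/2$.

\subsection*{Notation}
We write $X\ll Y$ when $X\le CY$ for a constant $C$. The measures $m$ on the unit circle $\T$ and $A$ on the unit disc $\D$ are normalized arc length and area, $\|\cdot\|_s$ is the norm of $L^s(m)$, and $\langle f,h\rangle:=\int_\T f\overline h\,dm$. We set $f_r(\zeta):=f(r\zeta)$ and $f'_r:=(f')_r$. For $a$ in $\D$, we put
\[P_a(\zeta):=\frac{1-|a|^2}{|\zeta-a|^2},\qquad \varphi_a(z):=\frac{a-z}{1-\overline az},\qquad G_a:=\log\frac1{|\varphi_a|^2},\qquad G:=G_0 .\]
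Powers and logarithms of functions with positive real part are given by the principal branch.

\section{$\BMOA$, Herglotz integrals, and Brownian motion}\label{sec:prelim}

\subsection{Carleson measure estimates}
We refer to \cite{Gar} for the basic theory of $H^p$ and $\BMOA$. The conformally invariant Littlewood--Paley identity states that
\begin{equation}\label{eq:LP}
\int_\T(f-f(a))\overline h\,P_a\,dm=\int_\D f'\overline{h'}\,G_a\,dA,\qquad f,h\in H^2 .
\end{equation}
We equip $\BMOA$ with the seminorm given by $\|c\|_*^2:=\sup_a\int_\D|c'|^2G_a\,dA$. Thus $|c'|\le|c_1'|+|c_2'|$ implies $\|c\|_*\le\|c_1\|_*+\|c_2\|_*$, and we have $\|c\|_*\ll\|\mim c\|_\infty$. Carleson's embedding theorem and a change of variables give
\begin{equation}\label{eq:carl}
\int_\D|k||c'|^2G_a\,dA\ll\|c\|_*^2\int_\T|k|P_a\,dm,\qquad k\in H^1 .
\end{equation}
We also have, uniformly for $1/2\le s\le1$,
\begin{equation}\label{eq:feff}
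\int_\D|h|^{s-1}|h'||c'|G\,dA\ll\|c\|_*\|h\|_s^s,\qquad h\in H^s .
\end{equation}
Indeed, $\int_\D|h|^{s-2}|h'|^2G\,dA\ll\|h\|_s^s$ by the Hardy--Stein identity, and $\int_\D|h|^s|c'|^2G\,dA\ll\|c\|_*^2\|h\|_s^s$ by \eqref{eq:carl} applied to the outer function with modulus $|h|^s$. Hence \eqref{eq:feff} follows from the Cauchy--Schwarz inequality.

\subsection{Herglotz integrals and Cohn's factorization}
For an integrable function $\omega\ge1$ on $\T$, we set
\[V(z)=\mathcal H\omega(z):=\int_\T\frac{\zeta+z}{\zeta-z}\,\omega(\zeta)\,dm(\zeta),\qquad \lambda:=8+\log V .\]
Then $\mre V\ge1$ in $\D$, $|V|\ge\omega$ almost everywhere on $\T$, and $\|V\|_{1/2}\ll V(0)$. Since $\mre\lambda\ge8$ and $|\mim\lambda|\le\pi/2$, we have $\|\lambda\|_*\ll1$ and $|\arg\lambda|\le\pi/16$. In particular, $|\lambda|^t\le\sqrt2\mre\lambda^t$ when $|t|\le4$, whence
\begin{equation}\label{eq:slow}
\int_\T|\lambda|^tP_a\,dm\ll|\lambda(a)|^t,\qquad |t|\le4 .
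\end{equation}
If $w\ge1$ is a function on $\T$ and $t>0$ is fixed, then clearly
\begin{equation}\label{eq:dich}
|\lambda|\ll\log(e+w)\ \text{ where }|V|\le w^4,\qquad w|\lambda|^t\ll|V|^{1/2}\ \text{ where }|V|>w^4 .
\end{equation}

For $\beta=0$, the next lemma is contained in \cite{Cohn}. We give a proof because we need to keep track of the integrability of the first factor.

\begin{lem}\label{lem:cohn}
Suppose that $f$ is in $H^p$ and satisfies \eqref{eq:zyg} for some $\beta\ge0$. Then $f'=F_0c'$, where $c$ is in $\BMOA$ and $F_0$ is an outer function that satisfies $|F_0|\ge1$ and \eqref{eq:zyg}.
\end{lem}
\begin{proof}
Set $V:=\mathcal H(1+|f|^{p/2})$ and $F_0:=V^{2/p}$. Conjugation is bounded on the Orlicz space $L^2\log^\beta L$, by the theorems of M.~Riesz and Marcinkiewicz \cite[Ch.~XII, Sec.~4]{Zyg}, and so $F_0$ satisfies \eqref{eq:zyg}. Since $|f|^{p/2}$ is subharmonic, we have $|f|\le|F_0|$ in $\D$. The identity
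\[\frac{f'}{F_0}=\left(\frac f{F_0}\right)'+\frac2p\,\frac f{F_0}\,(\log V)'\]
now shows that $f'/F_0$ is the derivative of a function in $\BMOA$.
\end{proof}

\subsection{Brownian motion}
Let $(B_t)$ be planar Brownian motion, started at $0$ and stopped at the time $\tau$ when it reaches $\T$, and let $(\mathcal F_t)$ be its filtration. We use the standard martingale inequalities of Doob and of Burkholder, Davis, and Gundy, for which we refer to \cite{Dur,RY}.

Let $S\le\tau$ be a stopping time, and suppose that $V$ is analytic with $\mre V>0$. For $x>0$, the harmonic function $\mre\big(V/(V+x)\big)$ lies between $0$ and $\min(1,|V|/x)$, and it is at least $1/2$ where $|V|\ge x$. Therefore
\begin{equation}\label{eq:weak}
\mathbb P\Big(\sup_{t\ge S}|V(B_t)|\ge x\,\Big|\,\mathcal F_S\Big)\le\frac{2|V(B_S)|}x,
\end{equation}
and integration in $x$ yields
\begin{equation}\label{eq:strong}
\E\Big(\sup_{t\ge S}|V(B_t)|^s\,\Big|\,\mathcal F_S\Big)\ll|V(B_S)|^s,\qquad 0<s\le1/2 .
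\end{equation}
If $c$ is in $\BMOA$, then the expectation of $\int_0^\tau|c'(B_t)|^2dt$ is at most $\|c\|_*^2$ for every starting point. By the Markov property (Khasminskii's lemma), it follows that
\begin{equation}\label{eq:khas}
\E\bigg(\Big(\int_S^\tau|c'(B_t)|^2\,dt\Big)^n\,\bigg|\,\mathcal F_S\bigg)\le n!\,\|c\|_*^{2n},\qquad n=1,2,\ldots
\end{equation}

\section{Functions that are not factorable}\label{sec:neg}

Our goal in this section is the following result, which answers Question~\ref{que:main}.

\begin{thm}\label{thm:neg}
Let $0<p<\infty$. There is a function $f$ in $H^p$ that satisfies \eqref{eq:zyg} with $\beta=p/2$ and is not $p$-factorable. In fact, such functions are dense in $H^p$.
\end{thm}

\subsection{Two lemmas on bounded functions}
The first lemma says that $g$ can hardly move across an annulus near $\T$ as long as $Fg'$ remains bounded. This is where one product differs from a sum of two, in which large terms may cancel.

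\begin{lem}\label{lem:freeze}
Given $L\ge1$ and $\varepsilon>0$, there is $r_*<1$ with the following property. Suppose that $r_*\le r\le R<1$, that $\|g\|_\infty\le1$ and $\|F\|_p\le L$ for $g$ in $H^\infty$ and $F$ in $H^p$, and that
\[|F(0)g'(0)|\ge1/L,\qquad \max_{|z|\le R}|F(z)g'(z)|\le L .\]
Then $\|g_R-g_r\|_1\le\varepsilon$.
\end{lem}
\begin{proof}
Since $|g'(0)|\le1$, we have $\int_\T\log|F_R|\,dm\ge\log|F(0)|\ge-\log L$. Hence
\[\int_\T\log^+|g_R'|\,dm\le\log L+\int_\T\log^+|F_R|\,dm-\int_\T\log|F_R|\,dm\le2\log L+\frac{L^p}p=:K .\]
The function $\log^+|g'(Rz)|$ is dominated by the Poisson integral of its boundary values. By the weak type maximal inequality, we therefore have, for $x>1$, that $\sup_{t\le R}|g'(t\zeta)|\le x$ outside a set of measure $O(K/\log x)$. Consequently,
\[\|g_R-g_r\|_1\ll\frac K{\log x}+(1-r_*)x .\]
We choose first $x$ and then $r_*$.
\end{proof}

The second lemma is a localized form of Parseval's identity.

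\begin{lem}\label{lem:local}
Given a measurable subset $E$ of $\T$ and $\varepsilon>0$, there is $R_*<1$ such that
\begin{equation}\label{eq:local}
\frac1{15N^2}\int_E|g_\rho'|^2\,dm\le\int_E|g_r|^2\,dm-\int_E|g_R|^2\,dm+\varepsilon
\end{equation}
whenever $g$ is in the unit ball of $H^\infty$, $N\ge1$, $\rho=e^{-1/N}$, $R_*\le R\le\rho$, and $\sqrt\rho\le r<1$.
\end{lem}
\begin{proof}
Choose an analytic polynomial $\Phi$ with $\big\||\Phi|^2-\mathbf 1_E\big\|_1\le\varepsilon/6$. This is possible because a trigonometric polynomial becomes analytic upon multiplication by a power of $z$. Since $|g_\rho'|\le2N$, replacing $\mathbf 1_E$ by $|\Phi|^2$ in \eqref{eq:local} produces an error of at most $\varepsilon/2$.

Write $u:=\Phi g=\sum_jc_jz^j$. As $R_*\to1$, we have $N\to\infty$, and the functions
\[u_r-\Phi g_r,\qquad u_R-\Phi g_R,\qquad N^{-1}(u_\rho'-\Phi g_\rho')\]
tend to $0$, uniformly on $\T$ and uniformly in $g$. It is therefore enough to observe, using $y^2\le2(e^y-1)$, that
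\[\frac{\|u'_\rho\|_2^2}{N^2}\le e^2\sum_j\frac{j^2}{N^2}e^{-2j/N}|c_j|^2\le2e^2\sum_j\big(e^{-j/N}-e^{-2j/N}\big)|c_j|^2\le15\big(\|u_r\|_2^2-\|u_R\|_2^2\big).\qedhere\]
\end{proof}

\subsection{The construction}
We will select each level set at a scale where, by Lemma~\ref{lem:freeze}, the function $g$ is unable to respond.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Fix a polynomial $Q_0$ with $Q_0'(0)\ne0$ and a number $0<\eta\le1$. Define
\[\frac1q:=\frac1p+\frac12,\qquad t_k:=\frac\eta{(k\log(k+2))^{1/q}},\qquad a_k:=2^{k/p}t_k .\]
We will construct polynomials $Q_k$, nested sets $E_k$ with $m(E_k)=2^{-k}$, and radii $r_k\le R_k\le\rho_k\le r_{k+1}$. For $g$ in the unit ball of $H^\infty$, we write
\[M_k(r):=2^k\int_{E_k}|g_r|^2\,dm\in[0,1].\]
We start from $E_0:=\T$ and $\rho_0:=0$. For $k\ge1$, we make four successive choices.
\begin{itemize}
\item[(i)] Choose $r_k$ in $[\sqrt{\rho_{k-1}},1)$, no smaller than the number $r_*$ given by Lemma~\ref{lem:freeze} for $L=k+\|Q_{k-1}'\|_\infty+1/|Q_0'(0)|$ and $\varepsilon=4^{-k}$.
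\item[(ii)] Divide $\T$ into short arcs, and let $E_k$ consist of half of $E_{k-1}$ within each arc. The functions $|g_{r_k}|^2$ are equicontinuous, so we can ensure that $|M_k(r_k)-M_{k-1}(r_k)|\le2^{-k}$ for every $g$ in the unit ball of $H^\infty$.
\item[(iii)] Choose $R_k$ in $[r_k,1)$, no smaller than the number $R_*$ given by Lemma~\ref{lem:local} for $E=E_k$ and $\varepsilon=4^{-k}$.
\item[(iv)] Take an analytic polynomial $\chi_k$ with $\big\||\chi_k|-\mathbf 1_{E_k}\big\|_{p+1}\le2^{-k-4-k/p}$, and set
\[u_k:=a_kz^{N_k}\chi_k,\qquad Q_k:=Q_{k-1}+u_k,\qquad\rho_k:=e^{-1/N_k}.\]
Here the integer $N_k\ge2$ is so large that $\rho_k\ge R_k$, that $|u_k'(z)|\le2^{-k}$ for $|z|\le R_k$, and that $|Q_k'(\rho_k\zeta)|\ge1+a_kN_k/6$ at each point $\zeta$ of $\T$ where $|\chi_k(\zeta)|\ge1/2$.
\end{itemize}
The last requirement can be met, because $N_k^{-1}|Q_k'(\rho_k\zeta)|$ tends uniformly to $a_k|\chi_k(\zeta)|/e$ as $N_k\to\infty$.

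On $\T$, the sum $\sum_k|u_k|$ is bounded by $\sum_ka_k\mathbf 1_{E_k}$ plus a function of norm at most $\eta$ in $L^{p+1}$. The former function is $O(a_k)$ on $E_k\setminus E_{k+1}$, and
\[\sum_{k=1}^\infty2^{-k}a_k^p\log^{p/2}(e+a_k)\ll\sum_{k=1}^\infty t_k^pk^{p/2}=\eta^p\sum_{k=1}^\infty\frac1{k\log^{1+p/2}(k+2)}\ll\eta^p .\]
Thus $f:=Q_0+\sum_ku_k$ converges in $H^p$, satisfies \eqref{eq:zyg} with $\beta=p/2$, and $\|f-Q_0\|_p\ll\eta$. Since the admissible polynomials $Q_0$ are dense in $H^p$, it remains only to prove that $f$ is not $p$-factorable. We record from (iv) that $f'(0)=Q_0'(0)$, that $|f'(z)|\le\|Q_{k-1}'\|_\infty+1$ for $|z|\le R_k$, and that
\begin{equation}\label{eq:large}
|f'(\rho_k\zeta)|\ge a_kN_k/6\qquad\text{if }|\chi_k(\zeta)|\ge1/2 .
\end{equation}

Assume that $f'=Fg'$ with $F$ in $H^p$ and $\|g\|_\infty\le1$. Define $\delta_k>0$ by
\[\delta_k^2:=\frac{2^k}{N_k^2}\int_{E_k}|g'_{\rho_k}|^2\,dm .\]
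When $k\ge\|F\|_p$, Lemma~\ref{lem:freeze} applies and shows that $|M_k(R_k)-M_k(r_k)|\le2^{1-k}$. Combining this with (ii) and Lemma~\ref{lem:local}, we get
\[\frac{\delta_k^2}{15}\le M_k(r_{k+1})-M_k(R_k)+2^{-k}\le M_k(r_{k+1})-M_{k-1}(r_k)+2^{2-k}.\]
The right-hand side telescopes, and therefore $\sum_k\delta_k^2<\infty$.

By Chebyshev's inequality, the part of $E_k$ where $|g'_{\rho_k}|>3\delta_kN_k$ has measure at most $2^{-k}/9$, and the part where $|\chi_k|<1/2$ has measure at most $2^{-k}/8$. In view of \eqref{eq:large}, we conclude that $|F(\rho_k\zeta)|\ge a_k/(18\delta_k)$ on a subset of $E_k\setminus E_{k+1}$ of measure at least $2^{-k-2}$. These subsets are disjoint, so the radial maximal theorem gives
\[\sum_{k=1}^\infty\Big(\frac{t_k}{\delta_k}\Big)^p\ll\int_\T\sup_{r<1}|F_r|^p\,dm<\infty .\]
H\"older's inequality now implies that
\[\sum_{k=1}^\infty t_k^q\le\bigg(\sum_{k=1}^\infty\Big(\frac{t_k}{\delta_k}\Big)^p\bigg)^{q/p}\bigg(\sum_{k=1}^\infty\delta_k^2\bigg)^{q/2}<\infty,\]
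which contradicts the definition of $t_k$.
\end{proof}

\subsection{The number of terms}
We can now read off the optimal form of the two factorizations of Aleksandrov and Peller.

\begin{cor}
Let $0<p<\infty$.
\begin{itemize}
\item[(a)] The least $n$ such that every $f$ in $H^p$ satisfies $f'=\sum_{j=1}^nF_jg_j'$ with $F_j$ in $H^p$ and $g_j$ in $H^\infty$ is $n=2$.
\item[(b)] There is a function $c$ in $\BMOA$ such that no $g$ in $H^\infty$ satisfies $|c'|\le|g'|$ throughout $\D$.
\item[(c)] The $p$-factorable functions form a meagre subset of $H^p$.
\end{itemize}
\end{cor}
\begin{proof}
By \cite[Thm.~3.4]{AP}, each $c$ in $\BMOA$ satisfies $c'=\phi_1g_1'+\phi_2g_2'$ with $\phi_j$ and $g_j$ in $H^\infty$. Lemma~\ref{lem:cohn} then shows that two terms suffice, and Theorem~\ref{thm:neg} completes the proof of (a).

For (b), apply Lemma~\ref{lem:cohn} to a function $f$ from Theorem~\ref{thm:neg}. If we had $|c'|\le|g'|$, then $c'/g'$ would be in $H^\infty$, and $f'=(F_0c'/g')g'$ would be a forbidden factorization.

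Finally, the set of $f$ that satisfy \eqref{eq:fact} with $\|F\|_p\le n$ and $\|g\|_\infty\le1$ is closed in $H^p$ by Montel's theorem, and it has empty interior by Theorem~\ref{thm:neg}. Taking the union over $n$, we obtain (c).
\end{proof}

\section{Factorization above the critical exponent}\label{sec:pos}

We now show that the exponent $p/2$ in Theorem~\ref{thm:neg} cannot be increased.

\begin{thm}\label{thm:pos}
Let $0<p<\infty$ and $\beta>p/2$. If $f$ is in $H^p$ and satisfies \eqref{eq:zyg}, then $f'=Fg'$, where $F$ is an outer function in $H^p$ and $g$ is in $H^\infty$.
\end{thm}

Throughout this section, $f'=F_0c'$ is the factorization of Lemma~\ref{lem:cohn}, and
\[w:=|F_0|^p\ \text{ on }\T,\qquad W:=\mathcal Hw,\qquad\ell:=8+\log W .\]
Since $|W|\ge w\ge1$ on $\T$, and in view of \eqref{eq:dich}, we have
\begin{equation}\label{eq:ell}
\log(e+w)\le|\ell|\ \text{ on }\T,\qquad\int_\T|\ell|^\beta w\,dm<\infty .
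\end{equation}
Implied constants may from now on depend on $f$ and on the various fixed exponents.

We will multiply $c'$ by three outer functions in turn. The first creates cancellation with respect to the measure $w\,dm$. The second converts this cancellation into a decomposition consisting of a bounded function and a small error. The third removes the error.

\subsection{Random signs}
A sum of bump functions with random signs will generally have zeros. We avoid them by letting consecutive bumps point in perpendicular directions.

\begin{lem}\label{lem:signs}
Let $\gamma>1/2$, and let $n\ge2$ be an integer. There is an invertible element $\phi$ of $H^\infty$ such that $b:=T_c(\phi\ell^{-\gamma})$ satisfies
\[\E\Big(w(B_\tau)\sup_t|b(B_t)|^n\Big)<\infty .\]
\end{lem}
\begin{proof}
Let $\epsilon_0,\epsilon_1,\ldots$ be independent random signs, independent of $(B_t)$, and set
\[\Phi(\xi):=\sum_{j=0}^\infty\epsilon_j\,i^je^{-2(\xi-j)^2}.\]
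Suppose that $\xi\ge0$ and that $j$ is an integer nearest to $\xi$. The terms whose index has the parity of $j$ are perpendicular to the others, and so
\[|\Phi(\xi)|\ge e^{-1/2}-2\sum_{k=1}^\infty e^{-2(2k-1/2)^2}>\frac12 .\]
Both $\Phi$ and $\Phi'$ are bounded in the strip $|\mim\xi|\le1$, uniformly in the signs. We may therefore fix $0<\eta\le1/(4n)$ so that $\phi:=\Phi(\eta\log W)$ satisfies $1/4\le|\phi|\ll1$ for all choices of signs.

We have $b=\sum_j\epsilon_jb_j$, where $b_j:=T_c\kappa_j$ and $\kappa_j:=i^j\ell^{-\gamma}e^{-2(\eta\log W-j)^2}$. Writing $x:=\eta\log|W|\ge0$, we see that
\begin{equation}\label{eq:kappa}
|\kappa_j|\ll(1+x)^{-\gamma}e^{-2(x-j)^2}\ll(1+j)^{-\gamma}e^{-|x-j|}.
\end{equation}
For $k\ge0$, let $S_k$ be the first time at which $x(B_t)\ge k$, or $\tau$ if there is no such time. Then $S_0=0$, and $\mathbb P(S_k<\tau)\ll e^{-k/\eta}$ by \eqref{eq:weak}. In particular, $S_k=\tau$ for all large $k$, almost surely. Set
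\[X_{j,k}:=\sup_{S_k\le t\le S_{k+1}}|b_j(B_t)-b_j(B_{S_k})|,\]
and write $\|X\|:=\big(\E(w(B_\tau)|X|^n)\big)^{1/n}$. We claim that
\begin{equation}\label{eq:X}
\|X_{j,k}\|\ll(1+j)^{-\gamma}e^{-|j-k|}.
\end{equation}

The variable $X_{j,k}$ vanishes unless $S_k<S_{k+1}$. In that case, $x(B_{S_k})\ge k$ and $x(B_t)\le k+1$ for $t\le S_{k+1}$. Let $Y$ be the supremum of $e^{-|x(B_t)-j|}$ over $[S_k,S_{k+1}]$ on this event, and let $Y=0$ otherwise. If $j>k$, then $Y\le e^{k+1-j}$. If $j\le k$, then we use that $Y\le e^j\sup_{t\ge S_k}|W(B_t)|^{-\eta}$ and apply \eqref{eq:strong} to $1/W$. In both cases, we find that
\[\E(Y^{2n}\mid\mathcal F_{S_k})\ll e^{-2n|j-k|}\mathbf 1_{\{S_k<\tau\}}.\]
The Burkholder--Davis--Gundy inequality, followed by \eqref{eq:kappa}, the conditional Cauchy--Schwarz inequality, and \eqref{eq:khas}, gives
\[\E X_{j,k}^n\ll(1+j)^{-\gamma n}\,\E\bigg(Y^n\Big(\int_{S_k}^\tau|c'(B_t)|^2\,dt\Big)^{n/2}\bigg)\ll(1+j)^{-\gamma n}e^{-n|j-k|}e^{-k/\eta}.\]
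On the other hand, $X_{j,k}$ is $\mathcal F_{S_{k+1}}$-measurable, and where it is nonzero we have
\[\E\big(w(B_\tau)\mid\mathcal F_{S_{k+1}}\big)=\mre W(B_{S_{k+1}})\le e^{(k+1)/\eta}.\]
This proves \eqref{eq:X}.

If $S_k\le t<S_{k+1}$, then
\[\bigg|b(B_t)-\sum_{j\le k}\epsilon_jb_j(B_\tau)\bigg|\le2\sum_{j\le k\le l}X_{j,l}+\sum_{l\le k<j}X_{j,l}=:Z_k .\]
From \eqref{eq:X}, we obtain $\|Z_k\|\ll(1+k)^{-\gamma}$ and $\|b_j(B_\tau)\|\ll(1+j)^{-\gamma}$. The first bound shows that $\|\sup_kZ_k\|^n\le\sum_k\|Z_k\|^n<\infty$. By the second bound and the inequalities of Doob, Khintchine, and Minkowski, the average over the signs satisfies
\[\E_\epsilon\bigg\|\sup_k\Big|\sum_{j\le k}\epsilon_jb_j(B_\tau)\Big|\bigg\|^n\ll\bigg(\sum_{j=0}^\infty\|b_j(B_\tau)\|^2\bigg)^{n/2}<\infty,\]
because $2\gamma>1$. Hence almost every choice of signs has the required property.
\end{proof}

\subsection{Squaring the error}
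Along a Brownian path, a martingale becomes bounded if its increments are damped by a suitable function of its running maximum. We will imitate this procedure with an analytic multiplier. The device of producing a bounded analytic function by conditioning a stopped martingale on $B_\tau$ is due to Varopoulos \cite{Var}; see also the work of Jones and M\"uller \cite{JM} on multipliers obtained from conditioned Brownian motion. The point of the next lemma is that the factor $\ell^{-1/2}$ in the hypothesis is squared in the conclusion.

\begin{lem}\label{lem:square}
Suppose that $b$ is analytic, $b(0)=0$, and $|b'|\ll|\ell|^{-1/2}|c'|$. Set $b_t^*:=\sup_{s\le t}|b(B_s)|$, and define $\theta$ on $\T$ by
\[\theta(B_\tau):=\E\big((1+b_\tau^*)^{-2}\mid B_\tau\big).\]
Then there are functions $\psi$ and $u$ in $H^\infty$ and $d$ in $\BMOA$ such that $\mre\psi\ge\theta$ on $\T$, $\|u\|_\infty\le1$, $u(0)=0$, and
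\[\psi b'=u'+d'/\ell .\]
\end{lem}
\begin{proof}
The process $\Lambda_t:=1-(1+b_t^*)^{-2}$ is continuous, adapted, and increasing. We define a measure $\nu$ on $\D$, of mass at most $1$, by
\[\int_\D\kappa\,d\nu:=\E\int_0^\tau\kappa(B_t)\,d\Lambda_t,\qquad\kappa\ge0 .\]
For bounded $\sigma$ on $\T$, the martingale $\E(\sigma(B_\tau)\mid\mathcal F_t)$ is the Poisson integral of $\sigma$ evaluated at $B_t$. Since $\Lambda$ is adapted, it follows that
\begin{equation}\label{eq:bal}
\E\Big(\int_0^\tau\kappa(B_t)\,d\Lambda_t\,\Big|\,B_\tau=\zeta\Big)=\int_\D\kappa(a)P_a(\zeta)\,d\nu(a)
\end{equation}
for almost every $\zeta$. In particular, $\theta=1-\int_\D P_a\,d\nu(a)$.

\emph{Step 1: The function $u$.} On $\T$, we set
\[u:=\theta b+\int_\D b(a)P_a\,d\nu(a)=b-\int_\D(b-b(a))P_a\,d\nu(a).\]
Integration by parts gives
\[\frac{b_\tau^*}{(1+b_\tau^*)^2}+\int_0^\tau b_t^*\,d\Lambda_t=\int_0^{b_\tau^*}\frac{dx}{(1+x)^2}\le1,\]
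so \eqref{eq:bal} with $\kappa=|b|$ shows that $|u|\le1$. Since $P_a(z)=(1-|a|^2)z/\big((z-a)(1-\overline az)\big)$ on $\T$, each function $(b-b(a))P_a$ belongs to $H^1$, vanishes at $0$, and has norm at most $\|b\|_*$. Thus $u$ is in $H^\infty$ and $u(0)=0$.

\emph{Step 2: A Carleson estimate.} We next prove that
\begin{equation}\label{eq:nu}
\int_\D|k||\ell|^{1/2}\,d\nu\ll\|k\|_1,\qquad k\in H^1 .
\end{equation}
Let $S$ be a stopping time, and write $a:=B_S$ on the event $S<\tau$. By Doob's inequality, \eqref{eq:LP}, \eqref{eq:carl}, and \eqref{eq:slow},
\[\E\Big(\sup_{t\ge S}|b(B_t)-b(a)|^2\,\Big|\,\mathcal F_S\Big)\ll\int_\D|\ell|^{-1}|c'|^2G_a\,dA\ll|\ell(a)|^{-1}.\]
Also, $\E(\sup_{t\ge S}|\ell(B_t)|\mid\mathcal F_S)\ll|\ell(a)|$ by \eqref{eq:strong} applied to $\ell^2$. Since $\Lambda_\tau-\Lambda_S\le2\sup_{t\ge S}|b(B_t)-b(a)|$, the Cauchy--Schwarz inequality yields
\[\E\int_S^\tau|\ell(B_t)|^{1/2}\,d\Lambda_t\ll\mathbb P(S<\tau).\]
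We take for $S$ the first time at which $|k(B_t)|>x$, or $\tau$ if there is none, and integrate over $x>0$. This bounds the left-hand side of \eqref{eq:nu} by a constant times $\E\sup_t|k(B_t)|$, which is $O(\|k\|_1)$ by Doob's inequality for the submartingale $|k(B_t)|^{1/2}$.

\emph{Step 3: The function $\psi$.} If $k$ is in $H^\infty$ and $k(0)=0$, then
\[\bigg|\int_\T\theta\ell^{1/2}k\,dm\bigg|=\bigg|\int_\D\ell^{1/2}k\,d\nu\bigg|\ll\|k\|_1 .\]
By the Hahn--Banach theorem, there is a bounded function $\chi$ on $\T$ such that $\theta\ell^{1/2}-\chi$ is in $H^1$. Then
\[\psi:=\theta-\chi\ell^{-1/2}+2\|\chi\|_\infty\ell^{-1/2}\]
is in $H^\infty$, and on $\T$ we have $\mre\psi\ge\theta$ and $|\psi-\theta|\ll|\ell|^{-1/2}$. The harmonic extension of $P_a$ is $\Pi_a(z):=(1-|az|^2)/|1-\overline az|^2$. Taking Poisson integrals and using \eqref{eq:slow}, we therefore get
\begin{equation}\label{eq:approx}
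\bigg|\psi(z)-1+\int_\D\Pi_a(z)\,d\nu(a)\bigg|\ll|\ell(z)|^{-1/2},\qquad z\in\D .
\end{equation}

\emph{Step 4: A dual estimate for the error.} The function $v:=T_b\psi-u$ is in $\BMOA$ and vanishes at $0$. Let $h$ be an analytic polynomial. By \eqref{eq:LP} and the definition of $u$,
\begin{equation}\label{eq:pair}
\langle v,h\rangle=\int_\D\Big(\psi-1+\int_\D\Pi_a\,d\nu(a)\Big)b'\overline{h'}G\,dA+\int_\D\int_\D(G_a-\Pi_aG)\,b'\overline{h'}\,dA\,d\nu(a).
\end{equation}
Put $y:=1-|z|^2$ and $D:=G-y\ge0$. Then $G_a=1-|\varphi_a|^2+D\circ\varphi_a$, while
\[y\Pi_a-(1-|\varphi_a|^2)=\frac{|a|^2y^2}{|1-\overline az|^2},\qquad(1-|\varphi_a|^2)^2\le\frac{4y^2}{|1-\overline az|^2}.\]
In particular,
\[|G_a-\Pi_aG|\le D\circ\varphi_a+\frac{y^2+D}{|1-\overline az|^2}.\]
The function $D$ is radial and integrable, and $D\ll y^2$ for $|z|\ge1/2$. Since integral means increase with the radius, we have $\int_\D|k|D\,dA\ll\int_\D|k|y^2\,dA$ for every analytic $k$. We apply this to $b'h'(1-\overline az)^{-2}$ and to $\big((b'h')\circ\varphi_a\big)(\varphi_a')^2$, and conclude that
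\[\int_\D|G_a-\Pi_aG||b'h'|\,dA\ll\int_\D\frac{y^2}{|1-\overline az|^2}|b'h'|\,dA .\]
For fixed $z$, we use \eqref{eq:nu} with $k(a)=y\,\ell(a)^{-1/2}(1-\overline za)^{-2}$, followed by \eqref{eq:slow}, to see that
\[\int_\D\frac y{|1-\overline az|^2}\,d\nu(a)\ll|\ell(z)|^{-1/2}.\]
We insert the last two estimates and \eqref{eq:approx} into \eqref{eq:pair}. Since $y\le G$, this gives
\[|\langle v,h\rangle|\ll\int_\D|\ell|^{-1/2}|b'h'|G\,dA\ll\int_\D|c'|\,|h'/\ell|\,G\,dA .\]
With $k:=h/\ell$, we have $|h'/\ell|\le|k'|+|k||\ell'|$. Hence \eqref{eq:feff} and \eqref{eq:carl} yield
\begin{equation}\label{eq:dual}
|\langle v,h\rangle|\ll\|h/\ell\|_1 .
\end{equation}

\emph{Step 5: The function $d$.} By \eqref{eq:dual} and the Hahn--Banach theorem, there is a function $\omega$ on $\T$ such that $|\omega|\ll1/|\ell|$ and $v-\omega$ is in $\overline{H^2}$. Therefore $v\circ\varphi_a-v(a)$ is the projection of $\omega\circ\varphi_a$ onto the positive frequencies. The theorem of M.~Riesz and \eqref{eq:slow} show that
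\[\int_\T|v-v(a)|^4P_a\,dm\ll\int_\T|\ell|^{-4}P_a\,dm\ll|\ell(a)|^{-4}.\]
We write $\ell v'=\big(\ell(v-v(a))\big)'-(v-v(a))\ell'$ and apply \eqref{eq:LP} to the first term and \eqref{eq:carl} to the second. This yields
\[\int_\D|\ell v'|^2G_a\,dA\ll\int_\T|\ell|^2|v-v(a)|^2P_a\,dm\ll1,\]
where the last step uses the Cauchy--Schwarz inequality and \eqref{eq:slow}. The bound is uniform in $a$, so $\ell v'=d'$ for some $d$ in $\BMOA$.
\end{proof}

\subsection{Removing the error}
By convexity, it is enough to choose the last multiplier for one test function at a time.

\begin{lem}\label{lem:minimax}
Suppose that $v'=u'+d'/\ell$, where $u$ is in the unit ball of $H^\infty$, $u(0)=0$, and $d$ is in $\BMOA$. Let $0<\varepsilon<1$ and $s\ge1$. Then there is a function $\psi$ in $H^\infty$ with $\mre\psi>0$ such that $T_v\psi$ is in $H^\infty$ and
\begin{equation}\label{eq:cost}
\int_\T\big(|\ell|^\varepsilon\mre\psi\big)^{-s}w\,dm<\infty .
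\end{equation}
\end{lem}
\begin{proof}
Let $\Sigma$ be the convex set of trigonometric polynomials $\sigma$ with $\|\sigma\|_1\le1$. All constants in this proof are independent of $\sigma$. Given $\sigma$ in $\Sigma$, let $h$ be its Riesz projection. Kolmogorov's weak type inequality implies that
\begin{equation}\label{eq:kolm}
\|h\|_{1-t}^{1-t}\ll1/t,\qquad0<t\le1/2 .
\end{equation}
We define
\[V:=\mathcal H(1+|h|^{1/2}),\qquad\lambda:=8+\log V,\qquad\psi_\sigma:=\lambda^{-\varepsilon}\frac\ell{\ell+\lambda}.\]
Then $\|V\|_{1/2}\ll V(0)\ll1$, and $|\lambda|\ge1+\frac12\log^+|h|$ in $\D$. The arguments of $\ell$ and $\lambda$ are at most $\pi/16$ in absolute value. Hence $|\ell+\lambda|\ge\max(|\ell|,|\lambda|)$, $|\psi_\sigma|\le1$, and $|\arg\psi_\sigma|\le\pi/4$. It follows that
\[\big(|\ell|^\varepsilon\mre\psi_\sigma\big)^{-1}\ll(1+|\lambda/\ell|)^2 .\]
By \eqref{eq:dich} and \eqref{eq:ell}, we have $(1+|\lambda/\ell|)^{2s}w\ll w+|V|^{1/2}$ on $\T$. For $\psi=\psi_\sigma$, the integral in \eqref{eq:cost} is therefore at most some constant $M$.

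Differentiating $\psi_\sigma$, we find that
\[|\psi_\sigma'|\le2|\lambda|^{-1-\varepsilon}\big(|\lambda'|+|\ell'|\big),\]
and clearly $|\psi_\sigma/\ell|\le|\lambda|^{-1-\varepsilon}$. Consequently,
\[(T_v\psi_\sigma-u\psi_\sigma)'=\psi_\sigma d'/\ell-u\psi_\sigma'=\lambda^{-1-\varepsilon}d_\sigma',\qquad\text{where }\|d_\sigma\|_*\ll1 .\]
The inequality $(1+x)^{-1-\varepsilon}\ll\int_0^{1/2}t^\varepsilon e^{-tx}\,dt$, valid for $x\ge0$, gives $|\lambda|^{-1-\varepsilon}\ll\int_0^{1/2}t^\varepsilon|h|^{-t}\,dt$. Using \eqref{eq:LP}, \eqref{eq:feff}, and \eqref{eq:kolm}, we obtain
\[|\langle T_v\psi_\sigma,\sigma\rangle|\le1+\int_\D|\lambda|^{-1-\varepsilon}|d_\sigma'||h'|G\,dA\ll1+\int_0^{1/2}t^{\varepsilon-1}\,dt\ll1 .\]

Let $\mathcal K$ be the set of functions $\psi$ in the unit ball of $H^\infty$ such that $\mre\psi\ge0$ and the integral in \eqref{eq:cost} is at most $M$. This set is convex and, by Fatou's lemma, closed in $H^2$, so it is weakly compact. The quantity $\mre\langle T_v\psi,\sigma\rangle$ is affine in each variable. It is also weakly continuous in $\psi$, because it involves only finitely many Taylor coefficients. The minimax theorem \cite{Fan} gives
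\[\min_{\psi\in\mathcal K}\sup_{\sigma\in\Sigma}\mre\langle T_v\psi,\sigma\rangle=\sup_{\sigma\in\Sigma}\min_{\psi\in\mathcal K}\mre\langle T_v\psi,\sigma\rangle .\]
The right-hand side is finite since $\psi_\sigma$ belongs to $\mathcal K$, and the supremum on the left equals $\|T_v\psi\|_\infty$.
\end{proof}

\subsection{Conclusion of the argument}
It remains to estimate the cost of dividing $F_0$ by the three multipliers.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Since $\beta>p/2$, we may fix $0<\varepsilon<1$ and a positive integer $s$ such that
\begin{equation}\label{eq:holder}
\frac{p(1/2+2\varepsilon)}\beta+\frac{2p}s\le1 .
\end{equation}
Let $\phi$ and $b$ be given by Lemma~\ref{lem:signs} with $\gamma=1/2+\varepsilon$ and $n=2s$. We apply Lemma~\ref{lem:square} to $b$ and call the resulting multiplier $\psi_1$. By the conditional Jensen inequality,
\begin{equation}\label{eq:psi1}
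\int_\T|\psi_1|^{-s}w\,dm\le\int_\T\theta^{-s}w\,dm\le\E\big(w(B_\tau)(1+b_\tau^*)^{2s}\big)<\infty .
\end{equation}
We then apply Lemma~\ref{lem:minimax} to $v:=T_b\psi_1$ and call the resulting multiplier $\psi_2$. The function $g:=T_v\psi_2$ is bounded, and $g'=\psi_2\psi_1\phi\ell^{-1/2-\varepsilon}c'$. Thus $f'=Fg'$, where
\[F:=\frac{F_0\,\ell^{1/2+\varepsilon}}{\phi\,\psi_1\psi_2}.\]
Each factor is either invertible in $H^\infty$ or a power of a function with positive real part, so $F$ is outer. Finally,
\[\int_\T|F|^p\,dm\ll\int_\T|\ell|^{p(1/2+2\varepsilon)}\,|\psi_1|^{-p}\,\big(|\ell|^\varepsilon\mre\psi_2\big)^{-p}\,w\,dm .\]
In view of \eqref{eq:holder}, H\"older's inequality for the finite measure $w\,dm$ bounds the right-hand side in terms of the three integrals in \eqref{eq:ell}, \eqref{eq:psi1}, and \eqref{eq:cost}. Hence $F$ is in $H^p$.
\end{proof}

\end{document}
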